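\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\title{On nef line bundles with no nef reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We construct a smooth projective rational threefold over $\Q$ with a nef line
bundle whose reduction modulo $p$ fails to be nef for every sufficiently large
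prime $p$. This disproves Langer's conjecture on the reductions of nef line
bundles, even after weakening its conclusion from ``semiample'' to ``nef''. We
also show that every compact ball quotient of dimension at least two,
arithmetic or not, gives a counterexample.
\end{abstract}

\section{Introduction}

An ample line bundle in characteristic zero stays ample modulo almost all
primes. A nef one need not stay nef: there are examples on ruled surfaces,
coming from Brenner's work \cite{Br}, and on Shimura surfaces \cite{La2}, where
nefness is lost at infinitely many primes. In those examples the primes shown
to be bad satisfy congruence or splitting conditions, which leave out
infinitely many others. Generalizing a problem of Miyaoka
\cite[Problem 5.4]{Mi}, Langer conjectured in \cite[Conjecture 5.5]{La1} that
good primes always exist. Precisely, let $X\to S$ be smooth and projective,
with $S$ an integral scheme of finite type over $\Z$ with generic point of
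characteristic zero. The conjecture says that a line bundle which is nef on the
geometric generic fibre is semiample, and in particular nef, on the fibres over
a dense set of closed points of $S$.

We prove that even the statement about nefness is false.

\smallskip\noindent
{\bf Theorem \ref{main1}.} {\em There are a smooth projective rational
threefold $X$ over $\Q$ and a nef line bundle $M$ on $X$, with $M^3=0$, such
that for all but finitely many primes $p$ the reduction of $M$ modulo $p$ is
big and not nef.}

\smallskip\noindent
{\bf Theorem \ref{main2}.} {\em Let $X$ be a smooth compact quotient of the
complex ball of dimension $n\ge2$, and let $\pi:\PP(\Omega^1_X)\to X$ be the
projection. Then $\OO(n+1)\otimes\pi^*K_X^{-1}$ is nef, and it has no nef
reduction.}

\smallskip
The last phrase means that, on any model, the reductions at all closed points
of a dense open subset of the base are not nef.

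In both theorems the line bundle comes from a Hodge bundle $E$, which is nef in
characteristic zero by Hodge theory. For the first theorem we use the curves
$y^3=x(x-1)(x-s)(x-t)$. The Cartier operator gives a nonzero map from $E$ to a
Frobenius pullback of $E$, and this map produces an effective divisor on
$\PP(E)$ which cannot exist if $E$ is nef. For the second theorem no family of
curves or abelian varieties is given. Its role is played by the Higgs--de Rham
flow of Lan, Sheng and Zuo \cite{LSZ}, which permutes the rigid local systems
by a theorem of Esnault and Groechenig \cite{EG}. We follow the flow up to the
first local system which is not unitary, and conclude by computing one
intersection number.

That Hodge bundles can lose nefness in characteristic $p$ goes back to the
pencils of Moret-Bailly \cite{MB}. For Shimura varieties at a fixed prime this
has been studied in \cite{BGKS}, \cite{Al} and \cite{Ya}, and the section used
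in proposition \ref{hasse} is a partial Hasse invariant on a flag space, in the
sense of \cite{GK}. Counterexamples on Shimura varieties can be extracted from
those works, for instance on the projectivized Hodge bundle of a compactified
Siegel threefold, but we have not found this consequence for the conjecture
recorded. Our proofs do not use them. The proof of theorem \ref{main1} treats
all primes by one elementary computation, and theorem \ref{main2} includes the
non-arithmetic ball quotients, to which the theory of Shimura varieties does
not apply.

\section{Notation and preliminaries}

For a vector bundle $E$ of rank $m$ on a smooth projective variety, we denote
by $\pi:\PP(E)\to X$ the bundle of rank one quotients. If
$\xi=c_1(\OO_{\PP(E)}(1))$, then
\begin{equation}\label{segre}
\pi_*\xi^{m}=c_1(E),\qquad \pi_*\xi^{m+1}=c_1(E)^2-c_2(E).
\end{equation}
The bundle $E$ is called nef if $\xi$ is. Pullbacks and locally free quotients
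of nef bundles are nef. By Kleiman's theorem, a product of nef divisor classes
on a projective scheme has nonnegative degree on every effective cycle of the
corresponding dimension. Nefness and bigness of a line bundle are unchanged by
pulling back along a surjective generically finite morphism of projective
varieties, and by extending an algebraically closed ground field.

In characteristic $p$, if $q=p^k$, we write $F_q$ for the $k$-th iterate of the
absolute Frobenius morphism. It commutes with all morphisms, and
$F_q^*L=L^q$ for a line bundle $L$.

Let $X$ be a smooth complex projective variety and $L$ a line bundle on it. A
{\em model} of $(X,L)$ is a smooth projective scheme with a line bundle over
$S=\Spec R$, where $R\subset\C$ is a finitely generated subring, which gives
back $(X,L)$ over $\C$. For $s\in S$, a subscript $s$ denotes restriction to
the fibre over $s$. Nefness and bigness always refer to the geometric fibre. We
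say that $L$ {\em has no nef reduction} if there is a model such that $L_s$ is
not nef for any closed point $s\in S$.

\begin{lem}\label{models}
If $L$ has no nef reduction, then for every model there is a dense open subset
$U\subset S$ such that $L_s$ is not nef for any closed point $s\in U$.
\end{lem}
\begin{proof}
The given model and the one in the definition become isomorphic over some
$S'=\Spec R'$, with $R'\subset\C$ finitely generated and containing both base
rings. The image of $S'\to S$ contains a dense open set $U$, and each closed
point of $U$ is the image of a closed point of $S'$.
\end{proof}

We shall need the following standard facts about Hodge bundles.

\begin{thm}\label{hodge}
Let $f:\CC\to Y$ be a family of stable curves over a smooth complex projective
variety, smooth outside a simple normal crossing divisor $B$, and let
$\EE=f_*\omega_{\CC/Y}$.
\begin{enumerate}
\item $\EE$ is nef {\rm(\cite{Fu}, \cite{Ka})}.
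\item If the moduli map of $f$ is generically finite onto its image, then
$\det\EE$ is big.
\item There is an exact sequence $0\to\EE\to\HH\to\EE^\vee\to0$, functorial
for automorphisms of $\CC$ over $Y$. Here $\HH$, the canonical extension of the
first de Rham cohomology, has a connection with logarithmic poles along $B$ and
nilpotent residues.
\item A vector bundle on $Y$ with such a connection has vanishing Chern classes
in $H^{>0}(Y,\C)$ {\rm(\cite[Appendix B]{EV})}.
\end{enumerate}
\end{thm}

Statement 2 follows from Torelli's theorem and the ampleness of the Hodge line
bundle on the Satake compactification.

The rest of this section is only used in \S\ref{balls}. Let $X$ be smooth over
a finite field of characteristic $p$, with a lifting to the Witt vectors of
length two. Ogus and Vologodsky \cite{OV} construct the inverse Cartier
transform $C^{-1}$, from Higgs bundles which are nilpotent of order less than
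$p$ to flat bundles. As in \cite{LSZ}, we compose it with pullback to the
Frobenius twist of $X$, so that both kinds of bundles live on $X$. We use two
properties: $C^{-1}$ is exact, and if the Higgs field of $N$ is zero then the
bundle underlying $C^{-1}(N)$ is $F_p^*N$.

Now let $X$ be a smooth complex projective variety, and fix $r\ge1$. An
irreducible flat bundle of rank $r$ with trivial determinant is {\em rigid} if
it is an isolated point of the moduli space of such bundles. There are finitely
many of them, say $V_1,\ldots,V_N$. By Simpson \cite{Si}, each $V_i$ underlies
a polarizable complex variation of Hodge structure, whose Hodge filtration is
unique up to a shift of the indices. The associated graded Higgs bundle
$\gr V_i$ has degree zero and is slope stable for every polarization.

\begin{thm}[Esnault--Groechenig, {\cite[\S\S3--4]{EG}}]\label{flow}
There is a model of $X$, of the flat bundles $V_i$ and of their filtrations by
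subbundles, over a base $S$ smooth over $\Z$, with the following property. For
every closed point $s\in S$ there is a permutation $\tau$ of $\{1,\ldots,N\}$
such that
$$C^{-1}(\gr V_{i,s})\cong V_{\tau(i),s}\qquad\text{for all }i.$$
\end{thm}

\section{A rational threefold}

The purpose of this section is to prove theorem \ref{main1}. We begin with the
argument in characteristic $p$.

\begin{prop}\label{hasse}
Let $Y$ be a smooth projective surface over an algebraically closed field of
characteristic $p$. Let $E$ be a rank two bundle on $Y$ with $\det E$ big and
$c_1(E)^2=c_2(E)>0$. Assume that there is a nonzero map $u:E\to F_q^*E$, for
some $q=p^k>1$. Then $L=\OO_{\PP(E)}(1)$ is big and not nef.
\end{prop}
\begin{proof}
The tautological quotient $\pi^*E\to L$ has kernel $\pi^*\det E\otimes L^{-1}$,
and its pullback by $F_q$ is a map $\pi^*F_q^*E\to L^q$. Consider the
composition
$$\pi^*\det E\otimes L^{-1}\longrightarrow\pi^*E
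\stackrel{u}{\longrightarrow}\pi^*F_q^*E\longrightarrow L^q .$$
Choose a local basis $e_1,e_2$ of $E$, let $x_1,x_2$ be the corresponding
homogeneous coordinates on the fibres of $\pi$, and write
$u(e_i)=\sum_ju_{ij}F_q^*e_j$. The kernel is generated by $x_2e_1-x_1e_2$, so
the composition is given by
$$x_2(u_{11}x_1^q+u_{12}x_2^q)-x_1(u_{21}x_1^q+u_{22}x_2^q).$$
The four monomials are distinct, hence this is not zero. It therefore vanishes
on an effective divisor $D$ of class $(q+1)L-\pi^*c_1(E)$. By \eqref{segre} we
have $L^3=0$, and
$$L^2\cdot D=-c_1(E)^2<0 .$$
Thus $L$ is not nef. Since $L$ is relatively ample and $\det E$ is big, the
class $L+a\pi^*c_1(E)$ is big for some integer $a>0$. Adding $aD$ to it, we
find that a positive multiple of $L$ is big.
\end{proof}

\begin{constr}\label{picard}
Let $K=\Q(s,t)$ be the function field of $\PP^2_\Q$, and let $C$ be the smooth
plane quartic over $K$ with affine equation
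$$y^3=g(x),\qquad g(x)=x(x-1)(x-s)(x-t).$$
A basis of its regular differentials is $dx/y^2$, $x\,dx/y^2$, $dx/y$.

By \cite[2.24]{dJ}, after a finite extension $K'$ of $K$ the curve $C$ extends
to a stable curve over some projective model of $K'$, and hence over every
model dominating it. Enlarging $K'$, we may assume that it is Galois over $K$,
with group $G$, and that it contains a primitive cube root of unity $\zeta$.
Take a model dominating $\PP^2_\Q$ and all the conjugates of the previous one,
and resolve it equivariantly. We obtain a smooth projective surface $Y$ over
$\Q$ with function field $K'$, on which $G$ acts, and a stable curve
$f:\CC\to Y$ with generic fibre $C_{K'}$, smooth outside a simple normal
crossing divisor. The surface $Y$ is not geometrically connected. All
statements about it will refer to each of its geometric components.

The scheme of isomorphisms between two stable curves is finite over the base
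\cite[Theorem 1.11]{DM}, and $Y$ is normal. Hence the automorphism
$\sigma:y\mapsto\zeta y$ and the action of $G$ both extend from $C_{K'}$ to
$\CC$. The eigenspaces of $\sigma^*$ give a splitting
$$\EE=f_*\omega_{\CC/Y}=E\oplus E'.$$
Here $E$ has rank two and eigenvalue $\zeta$, and is generically spanned by
$dx/y^2$ and $x\,dx/y^2$. The line bundle $E'$ has eigenvalue $\zeta^{-1}$. The
two forms spanning $E$ are defined over $K$, so $G$ preserves $E$.
\end{constr}

\begin{lem}\label{zero}
The bundle $E$ is nef, $\det E$ is big, and $c_1(E)^2=c_2(E)>0$.
\end{lem}
\begin{proof}
As a summand of $\EE$, the bundle $E$ is nef by theorem \ref{hodge}. Taking the
$\zeta$-eigenspaces in the exact sequence of that theorem gives
$$0\to E\to\HH_\zeta\to(E')^{-1}\to0 .$$
The connection of $\HH$ preserves $\HH_\zeta$, so the Chern classes of
$\HH_\zeta$ vanish. Writing $\ell=c_1(E')$, we obtain $c(E)(1-\ell)=1$, that
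is, $c_1(E)=\ell$ and $c_2(E)=\ell^2$. (This is the equivariant form of
Mumford's relation; compare \cite{BGP}.)

A curve of genus three has finitely many automorphisms, and a fibre of $f$
together with $\sigma$ determines the set $\{0,1,s,t,\infty\}$ up to
projectivities. Hence the moduli map is generically finite onto its image, and
$c_1(\EE)=2\ell$ is big. As $\ell$ is also nef, $\ell^2>0$.
\end{proof}

Extend all the data of construction \ref{picard} over $\Z[1/N]$, with $N$
divisible by $3$. Enlarging $N$, we may assume that $Y$ is smooth and
projective over $\Z[1/N]$ and that, for $p\nmid N$, the following holds. Every
component of $Y_{\overline\FF_p}$ dominates $\PP^2_{\overline\FF_p}$, and over
its generic point $\CC$ is the curve $y^3=g(x)$, with $\sigma$ acting as above.

\begin{lem}\label{cartier}
Let $p\nmid N$ and $q=p^2$. On every component of $Y_{\overline\FF_p}$ there is
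a nonzero map $E\to F_q^*E$.
\end{lem}
\begin{proof}
The Frobenius $F_q$ of $\CC$ induces a linear map
$F_q^*R^1f_*\OO_\CC\to R^1f_*\OO_\CC$, defined over the whole component. Its
dual is a map $v:\EE\to F_q^*\EE$ such that
$v\circ\sigma^*=F_q^*(\sigma^*)\circ v$. Since $q\equiv1\pmod3$, the map
$F_q^*(\sigma^*)$ acts on $F_q^*E$ by $\zeta$ and on $F_q^*E'$ by $\zeta^{-1}$.
Therefore $v(E)\subset F_q^*E$.

On the geometric generic fibre, $v$ is the linearization of the square $c$ of
the Cartier operator. It is enough to prove that $c(x\,dx/y^2)\ne0$. Recall
that $c(h^q\omega)=h\,c(\omega)$, and that
$$c\Big(\sum_j a_jx^j\,dx\Big)=\sum_i a_{qi+q-1}^{1/q}\,x^i\,dx .$$
Put $m=2(q-1)/3$ and write $xg(x)^m=\sum a_jx^j$, with $a_j\in\FF_p[s,t]$. Then
$x\,dx/y^2=y^{-2q}\,xg(x)^m\,dx$, and so
$$c\Big(\frac{x\,dx}{y^2}\Big)=\sum_i a_{qi+q-1}^{1/q}\,\frac{x^i\,dx}{y^2}.$$
For $s=t=0$ we have $xg(x)^m=x^{2q-1}(x-1)^m$, whence $a_{2q-1}(0,0)=(-1)^m$.
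Thus $a_{2q-1}$ is a nonzero polynomial, and the term with $i=1$ does not
vanish.
\end{proof}

\begin{thm}\label{main1}
There are a smooth projective rational threefold $X$ over $\Q$ and a nef line
bundle $M$ on $X$, with $M^3=0$, such that for all but finitely many primes $p$
the reduction of $M$ modulo $p$ is big and not nef.
\end{thm}
\begin{proof}
Let $Z=\PP(E)$ and $L=\OO_Z(1)$. By lemma \ref{zero} and \eqref{segre}, $L$ is
nef and $L^3=0$. For $p\nmid N$, every component of $Y_{\overline\FF_p}$ is the
specialization of a geometric component of $Y$. Chern numbers are preserved by
specialization, and $\det E$ stays big by semicontinuity. By lemma
\ref{cartier} and proposition \ref{hasse}, $L$ is big and not nef on every
component of $Z_{\overline\FF_p}$.

It remains to pass to a rational variety. The group $G$ acts on $Z$, and $L$ is
linearized. The function field of $Z$ is $K'(w)$, where $w$ is the ratio of the
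rational sections of $L$ given by $x\,dx/y^2$ and $dx/y^2$. Since $w$ is
invariant, the normal projective variety $W=Z/G$ has function field
$\Q(s,t,w)$. The norm of $L$ is a line bundle $M_0$ on $W$ whose pullback to
$Z$ is $\bigotimes_{\gamma\in G}\gamma^*L\cong L^{|G|}$. Let $X\to W$ be a
projective resolution of singularities, and let $M$ be the pullback of $M_0$.
Then $M$ is nef and $M^3=0$.

For almost all $p$, the reductions of $X$ and $W$ are geometrically integral,
the reduction of $X\to W$ is birational, and every component of
$Z_{\overline\FF_p}$ is finite and surjective over $W_{\overline\FF_p}$. For
these $p$ the reduction of $M_0$, and hence that of $M$, is big and not nef.
\end{proof}

\begin{cor}
For every $n\ge4$ there is a nef and big line bundle with no nef reduction on a
smooth projective rational variety of dimension $n$ defined over $\Q$.
\end{cor}
\begin{proof}
Let $A$ be ample on the threefold $X$, and consider $\OO(1)$ on
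$\PP(M\oplus A^{\oplus(n-3)})$. It is nef, and its top self-intersection is at
least $A^3>0$. Its restriction to the section $\PP(M)$ is $M$.
\end{proof}

\section{Ball quotients}\label{balls}

In this section the Cartier operator is replaced by theorem \ref{flow}. The
numerical argument is the following lemma, which holds in any characteristic.

\begin{lem}\label{cokernel}
Let $X$ be a smooth projective variety of dimension $n\ge2$ over an
algebraically closed field, $A$ an ample line bundle and $R$ a vector bundle on
$X$. Let $q>0$ be an integer such that
\begin{equation}\label{ineq}
c_1(R)A^{n-1}<0,\qquad
\big(c_1(R)^2-c_2(R)\big)A^{n-2}+q\,c_1(R)A^{n-1}<0 .
\end{equation}
Then the cokernel of a map $t:A^{-q}\to R$ is never a quotient of a nef vector
bundle.
\end{lem}
\begin{proof}
Suppose that it is a quotient of the nef bundle $N$. If $t=0$ then $R$ is nef,
contradicting the first inequality. So $t\ne0$, and the composition
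$\pi^*A^{-q}\to\pi^*R\to\OO_{\PP(R)}(1)$ vanishes on an effective divisor $D$,
possibly empty, of class $\xi+q\pi^*A$. The restriction of $\OO_{\PP(R)}(1)$ to
$D$ is a quotient of the pullback of the cokernel of $t$. It is then a quotient
of the pullback of $N$, so it is nef. If $m$ is the rank of $R$, then $D$ has
dimension $m+n-2$, and by \eqref{segre}
$$0\le\xi^m\cdot(\pi^*A)^{n-2}\cdot D
=\big(c_1(R)^2-c_2(R)\big)A^{n-2}+q\,c_1(R)A^{n-1}.$$
This contradicts the second inequality.
\end{proof}

\begin{constr}\label{unif}
Let $n\ge2$, let $\Gamma\subset SU(n,1)$ be a torsion-free cocompact lattice,
and let $X$ be the quotient by $\Gamma$ of the ball of negative lines in
$\C^{n+1}$. The tautological line bundle descends to a line bundle $A$ on $X$
with $A^{n+1}\cong K_X$. In particular $A$ is ample. Let $V$ be the flat bundle
given by the dual of the standard representation. It is a polarized complex
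variation of Hodge structure, with Hodge filtration
\begin{equation}\label{filt}
0\to E\to V\to A^{-1}\to0,\qquad E\cong\Omega^1_X\otimes A^{-1}.
\end{equation}
The bundle $E$ is the smallest step of the filtration, so it is Griffiths
semipositive \cite{Gr}, and hence nef. The flat bundle $V$ has trivial
determinant and is irreducible by Borel's density theorem. It is rigid, because
$H^1(\Gamma,\mathfrak{sl}_{n+1}(\C))=H^1(\Gamma,\mathfrak{su}(n,1))\otimes\C$
vanishes by Weil's rigidity theorem \cite{We}.
\end{constr}

\begin{prop}\label{ball}
In the notation of construction {\rm\ref{unif}}, the line bundle
$\OO_{\PP(E)}(1)$ has no nef reduction.
\end{prop}
\begin{proof}
Let $V=V_1,V_2,\ldots,V_N$ be the rigid flat bundles of rank $n+1$, and take a
model as in theorem \ref{flow}. The filtration of $V_1$ provides models of $E$
and $A$. Shrinking $S$, we may assume that $A$ is ample on all fibres.

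Let $J$ be the set of indices $j$ for which the Hodge filtration of $V_j$ has
more than one nonzero graded piece. By \eqref{filt}, $1\in J$. For $j\in J$,
let $R_j$ be the quotient of $V_j$ by the largest proper step of its
filtration. It is a nonzero proper summand of $\gr V_j$ on which the Higgs
field vanishes. By stability, $c_1(R_j)A^{n-1}<0$. Hence there is an integer
$q_0$ such that \eqref{ineq} holds for $R=R_j$, for all $j\in J$ and all
$q\ge q_0$. These intersection numbers are the same on all fibres. Shrinking
$S$ again, we may assume that all its closed points have residue characteristic
at least $q_0$.

Let $s$ be a closed point, of residue characteristic $p$, and let $\tau$ be the
corresponding permutation. The Higgs bundle $\gr V_{1,s}$ is an extension of
$E_s$ by $A_s^{-1}$, both with zero Higgs field. Applying $C^{-1}$, we get an
exact sequence of vector bundles
\begin{equation}\label{conj}
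0\to A_s^{-p}\to V_{\tau(1),s}\to F_p^*E_s\to0 .
\end{equation}
Since $\tau$ is a permutation and $1\in J$, there is a smallest $k\ge1$ such
that $j=\tau^k(1)$ belongs to $J$. For $i\notin J$, the Higgs bundle
$\gr V_{i,s}$ is $V_{i,s}$ with the zero field, and so
$V_{\tau(i),s}\cong F_p^*V_{i,s}$ as vector bundles. It follows that $V_{j,s}$
is the pullback of $V_{\tau(1),s}$ by $F_{p^{k-1}}$. Put $q=p^k$. Pulling back
\eqref{conj} gives
$$0\to A_s^{-q}\to V_{j,s}\to F_q^*E_s\to0 .$$
Therefore the cokernel of the composition $A_s^{-q}\to V_{j,s}\to R_{j,s}$ is a
quotient of $F_q^*E_s$. As $q\ge q_0$, lemma \ref{cokernel} shows that
$F_q^*E_s$ is not nef. Hence $E_s$ is not nef.
\end{proof}

\begin{thm}\label{main2}
Let $X$ be a smooth compact quotient of the complex ball of dimension $n\ge2$,
and let $\pi:\PP(\Omega^1_X)\to X$ be the projection. Then
$\OO(n+1)\otimes\pi^*K_X^{-1}$ is nef, and it has no nef reduction.
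\end{thm}
\begin{proof}
The variety $X$ is the quotient of the ball by a torsion-free cocompact lattice
in $PU(n,1)$. By Selberg's lemma, the inverse image of this lattice in
$SU(n,1)$ has a torsion-free subgroup of finite index. It defines a finite
\'etale cover $X'\to X$ to which construction \ref{unif} applies.

The induced map $\PP(\Omega^1_{X'})\to\PP(\Omega^1_X)$ is finite and
surjective. Since $\Omega^1_{X'}\cong E\otimes A$ and $K_{X'}\cong A^{n+1}$,
the pullback of the line bundle in the statement is $\OO_{\PP(E)}(n+1)$. This
is nef, and it has no nef reduction by proposition \ref{ball}. Choose a model
on which the above map is finite and surjective, and apply lemma \ref{models}.
\end{proof}

\begin{rem}
If $X$ is a fake projective plane \cite{Mu}, then $\PP(\Omega^1_X)$ is a
threefold of Picard number two. This is the smallest possible Picard number for
a counterexample. Indeed, when the Picard number is one, a nef line bundle is
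ample or numerically trivial, and both properties are preserved at almost all
closed points.
\end{rem}

\begin{rem}
Our arguments require a bundle of rank at least two on a base of dimension at
least two. They do not decide whether a nef line bundle on a surface can have
no nef reduction, and in particular they do not settle Miyaoka's original
problem, which concerns bundles on curves. Neither do they decide whether
nefness of line bundles is an open condition in families over $\C$; for real
divisors it is not \cite{Le}.
\end{rem}

\begin{thebibliography}{BGKS}

\bibitem[Al]{Al} T. Alexandre, {\em Vanishing results for the coherent
cohomology of automorphic vector bundles over the Siegel variety in positive
characteristic}, Algebra Number Theory 19 (2025).

\bibitem[Br]{Br} H. Brenner, {\em On a problem of Miyaoka}, in: Number fields
and function fields -- two parallel worlds, Progr. Math. 239, Birkh\"auser,
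2005, 51--59.

\bibitem[BGKS]{BGKS} Y. Brunebarbe, W. Goldring, J.-S. Koskivirta, B. Stroh,
{\em Ample automorphic bundles on zip-schemes}, preprint.

\bibitem[BGP]{BGP} J. Bryan, T. Graber, R. Pandharipande, {\em The orbifold
quantum cohomology of $\C^2/\Z_3$ and Hurwitz--Hodge integrals}, J. Algebraic
Geom. 17 (2008), 1--28.

\bibitem[DM]{DM} P. Deligne, D. Mumford, {\em The irreducibility of the space
of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[EG]{EG} H. Esnault, M. Groechenig, {\em Rigid connections and
$F$-isocrystals}, Acta Math. 225 (2020), 103--158.

\bibitem[EV]{EV} H. Esnault, E. Viehweg, {\em Logarithmic de Rham complexes and
vanishing theorems}, Invent. Math. 86 (1986), 161--194.

\bibitem[Fu]{Fu} T. Fujita, {\em On K\"ahler fiber spaces over curves}, J.
Math. Soc. Japan 30 (1978), 779--794.

\bibitem[GK]{GK} W. Goldring, J.-S. Koskivirta, {\em Strata Hasse invariants,
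Hecke algebras and Galois representations}, Invent. Math. 217 (2019), 887--984.

\bibitem[Gr]{Gr} P. Griffiths, {\em Periods of integrals on algebraic
manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[dJ]{dJ} A. J. de Jong, {\em Smoothness, semi-stability and
alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[Ka]{Ka} Y. Kawamata, {\em Characterization of abelian varieties},
Compositio Math. 43 (1981), 253--276.

\bibitem[LSZ]{LSZ} G. Lan, M. Sheng, K. Zuo, {\em Semistable Higgs bundles,
periodic Higgs bundles and representations of algebraic fundamental groups}, J.
Eur. Math. Soc. 21 (2019), 3053--3112.

\bibitem[La1]{La1} A. Langer, {\em On positivity and semistability of vector
bundles in finite and mixed characteristics}, J. Ramanujan Math. Soc. 28A
(2013), 287--309; arXiv:1301.4450.

\bibitem[La2]{La2} A. Langer, {\em Generic positivity and foliations in
positive characteristic}, Adv. Math. 277 (2015), 1--23.

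\bibitem[Le]{Le} J. Lesieutre, {\em The diminished base locus is not always
closed}, Compos. Math. 150 (2014), 1729--1741.

\bibitem[Mi]{Mi} Y. Miyaoka, {\em The Chern classes and Kodaira dimension of a
minimal variety}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10
(1987), 449--476.

\bibitem[MB]{MB} L. Moret-Bailly, {\em Familles de courbes et de vari\'et\'es
ab\'eliennes sur $\PP^1$, II}, Ast\'erisque 86 (1981), 125--140.

\bibitem[Mu]{Mu} D. Mumford, {\em An algebraic surface with $K$ ample,
$(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979), 233--244.

\bibitem[OV]{OV} A. Ogus, V. Vologodsky, {\em Nonabelian Hodge theory in
characteristic $p$}, Publ. Math. IH\'ES 106 (2007), 1--138.

\bibitem[Si]{Si} C. Simpson, {\em Higgs bundles and local systems}, Publ. Math.
IH\'ES 75 (1992), 5--95.

\bibitem[We]{We} A. Weil, {\em On discrete subgroups of Lie groups, II}, Ann.
of Math. 75 (1962), 578--602; {\em Remarks on the cohomology of groups}, Ann.
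of Math. 80 (1964), 149--157.

\bibitem[Ya]{Ya} D. Yang, {\em Positivity of automorphic vector bundles on
unitary Shimura varieties}, preprint.

\end{thebibliography}

\end{document}
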